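\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qual}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\title{A universality theorem for sign patterns that allow diagonalizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A sign pattern allows diagonalizability if some real matrix with these signs is diagonalizable. The problem of characterizing such patterns was raised by Eschenbach and Johnson in 1993. We show that it is equivalent to the solvability of arbitrary polynomial equations. From any system of integer polynomial equations we construct, in polynomial time, a sign pattern that has a diagonalizable realization with entries in a given subfield of $\R$ exactly when the system has a solution in that field. Hence the recognition problem is complete for the existential theory of the reals, and some patterns have diagonalizable realizations but no rational one. The patterns are nonnegative and primitive, have at most three nonzero entries in each row and column, and have disjoint cycles covering all but two vertices. Neither number can be lowered.
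\end{abstract}

\section{Introduction}

Let $P$ be an $n\times n$ \emph{sign pattern}, that is, a matrix with entries in $\{+,-,0\}$, and let $\qual(P)$ be the set of real matrices having these signs. The pattern $P$ \emph{allows diagonalizability} if some member of $\qual(P)$ is similar over $\C$ to a diagonal matrix. The problem of Eschenbach and Johnson \cite{EJ93} asks which sign patterns have this property.

This is one of the long-standing ``allow'' problems for spectral properties of sign patterns; see the survey \cite{COvdD09}. Most partial answers are phrased in terms of the cycles in the digraph of $P$. A pattern allows diagonalizability if disjoint cycles cover all but at most one vertex, or more generally if the number of vertices they cover equals the term rank \cite{EJ93,SG03}. Shao and Gao \cite{SG03} proved that every combinatorially symmetric pattern allows diagonalizability, and they gave counterexamples to a conjecture from \cite{EJ93}. The closest result to a general answer is due to Feng et al.\ \cite{FGHJLZZ20}: a pattern allows diagonalizability if and only if it has a realization whose rank is attained by a nonsingular principal submatrix. This criterion still involves a search over all real matrices in $\qual(P)$.

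The question that remains is whether this search can be replaced by a combinatorial condition on the signed digraph of $P$.

We show that the search can encode any system of polynomial equations. As a result, recognizing the patterns that allow diagonalizability is complete for the class $\ER$. Thus there is no polynomial-time test unless $\mathrm{P}=\NP$, and no characterization by efficiently checkable certificates, such as families of cycles, matchings, or signings, unless $\NP=\ER$. Without any complexity assumption, we also show that no criterion can be valid for both rational and real matrices.

Section~\ref{sec:scaling} explains how multiple nonzero eigenvalues are separated without changing the pattern. Section~\ref{sec:networks} constructs irreducible patterns for which the zero eigenvalue can be controlled exactly. The universality theorem is stated and proved in Section~\ref{sec:univ}, and its consequences are collected in Section~\ref{sec:app}. Section~\ref{sec:two} gives a combinatorial characterization for patterns with at most two nonzero entries in each row, which shows that the sparsity in the universality theorem is optimal.

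Encoding arithmetic by linear dependences goes back to von Staudt and underlies the universality theorem of Mn\"ev \cite{Mnev88}. This idea has been applied to the minimum rank of patterns \cite{BK15,KR08}, and our arrays in Section~\ref{sec:univ} are similar in spirit to the matrix completion reductions of Shitov \cite{Shitov16}. Letting paths through looped vertices compute sums of products is a device of Valiant \cite{Valiant79}. The additional step here is to make diagonalizability itself impose the equations, with no rank prescribed, in a pattern that is irreducible and nearly covered by cycles.

We use the following notation. The digraph of $P$ has an arc $i\to j$, possibly a loop, for each nonzero entry $p_{ij}$. A \emph{composite cycle} is a union of vertex-disjoint directed cycles, and $c(P)$ is the largest number of vertices in a composite cycle. The \emph{term rank} of $P$ is the largest number of nonzero entries in distinct rows and columns. A complex matrix \emph{has the support of $P$} if it is nonzero in exactly the same positions as $P$. We write $A[J,K]$ for the submatrix with rows $J$ and columns $K$, and $A[J]=A[J,J]$. Diagonalizable means diagonalizable over $\C$ unless stated otherwise.

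\subsection{Polynomial systems}

A \emph{system} $\Sigma$ is a finite list of polynomial equations with integer coefficients, and $V(\Sigma)$ is its set of real solutions. The class $\ER$ consists of the decision problems that reduce in polynomial time to deciding whether $V(\Sigma)\neq\emptyset$. It contains $\NP$, and it does not change if inequalities and Boolean connectives are permitted; see, e.g., \cite{SS17}.

Call a system in the variables $x_1,\ldots,x_m$ \emph{standard} if it consists of $x_1=1$, $x_2=0$, and equations of the form
\begin{equation}
\label{eq:standard}
x_e=x_ax_c+x_bx_d,
\end{equation}
and every variable occurs in an equation of this form. The five indices need not be distinct.

\begin{proposition}
\label{prop:standard}
Every system $\Sigma$ can be converted in polynomial time, by adding variables, to a standard system $\Sigma'$ such that forgetting the added variables is a bijection between their solution sets over every subfield of $\R$, and a homeomorphism from $V(\Sigma')$ to $V(\Sigma)$.
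\end{proposition}
\begin{proof}
Move the negative terms of each equation to the other side. Compute both sides from $0$, $1$, and the variables by additions and multiplications, using binary expansions for coefficients and exponents, and introduce a variable for each intermediate result. A sum, a product, and an equality are expressed by
\[x_e=x_ax_1+x_bx_1,\qquad x_e=x_ax_c+x_2x_2,\qquad x_e=x_ax_1+x_2x_2,\]
respectively. The last form with $e=a$ makes any unused variable occur. Each added variable is an integer polynomial in the original ones, which gives the assertion about solution sets.
\end{proof}

\section{Separating eigenvalues}
\label{sec:scaling}

In this section we recall why the nonzero eigenvalues never obstruct diagonalizability. We rely on the following theorem of Choi, Huang, Li, and Sze.

\begin{theorem}
\label{thm:chls}
{\rm \cite{CHLS12}}
For every invertible complex matrix $M$ there is an invertible complex diagonal matrix $\Delta$ such that $\Delta M$ has distinct eigenvalues.
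\end{theorem}

A square matrix $A$ is \emph{rank-principal} if $A[J]$ is nonsingular for some $J$ with $|J|=\rank A$; the empty matrix counts as nonsingular. Proposition~\ref{prop:scaling} is essentially the criterion of \cite{FGHJLZZ20}. We give a proof because we need the perturbation to be small and rational.

\begin{proposition}
\label{prop:scaling}
Let $A$ be a real $n\times n$ matrix.
\begin{enumerate}
\item[{\rm (a)}] If $A$ is diagonalizable, then $A$ is rank-principal.
\item[{\rm (b)}] If $A$ is rank-principal, then there are diagonal matrices $\Delta$ with positive rational diagonal entries, arbitrarily close to $I$, such that $\Delta A$ is diagonalizable.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $k=\rank A$; we may assume $k\geq 1$. If $A$ is diagonalizable, then it has exactly $k$ nonzero eigenvalues. Their product is the sum of the principal minors of order $k$, so one of these minors is nonzero. This proves (a).

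For every complex diagonal matrix $\Delta$ we have $\rank(\Delta A)\leq k$, so
\[\det(\lambda I-\Delta A)=\lambda^{n-k}f_\Delta(\lambda),\]
where $f_\Delta$ is monic and its coefficients are polynomials in the entries of $\Delta$. Let $h(\Delta)$ be the product of $f_\Delta(0)$ and the discriminant of $f_\Delta$. Suppose $A[J]$ is nonsingular and $|J|=k$. Choose $\Delta[J]$ by applying Theorem~\ref{thm:chls} to $A[J]$, and let $\Delta$ vanish elsewhere. Then $f_\Delta$ is the characteristic polynomial of $\Delta[J]A[J]$, so $h(\Delta)\neq 0$. Thus $h$ is a nonzero polynomial, and it is nonzero at some rational point in every neighborhood of $I$. At such a point, $\Delta A$ has $k$ distinct nonzero eigenvalues and a kernel of dimension $n-k$. This proves (b).
\end{proof}

Since $\Delta A$ and $A$ have the same sign pattern, we recover the sufficient conditions from \cite{EJ93,SG03}.

\begin{corollary}
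\label{cor:cycles}
Let $P$ be an $n\times n$ sign pattern. If $c(P)$ equals the term rank of $P$, and in particular if $c(P)\geq n-1$, then $\qual(P)$ contains a diagonalizable rational matrix.
\end{corollary}
\begin{proof}
Let $J$ be the vertex set of a largest composite cycle. Choose a rational $A\in\qual(P)$ whose entries are $\pm1$ on this composite cycle and sufficiently small elsewhere. Then $A[J]$ is nonsingular, and $\rank A$ is at most the term rank $|J|$, so Proposition~\ref{prop:scaling}(b) applies. For the particular case, note that the term rank is at least $c(P)$, and it equals $n$ only if $c(P)=n$.
\end{proof}

\section{Networks}
\label{sec:networks}

We now turn to the first case left by Corollary~\ref{cor:cycles}, namely $c(P)=n-2$. We start from an acyclic digraph and close it up by a return path that has no effect on whether the zero eigenvalue is semisimple.

\begin{definition}
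A \emph{network} is an acyclic digraph $\Gamma$ with distinct vertices $t_1,\ldots,t_N$, $N\geq 2$, called \emph{terminals}, such that
\begin{itemize}
\item some directed path passes through $t_1,\ldots,t_N$ in this order, and
\item every vertex lies on a directed path from $t_1$ to $t_N$.
\end{itemize}
Put a loop at each nonterminal vertex of $\Gamma$. Then add four vertices $p,p',q,q'$, without loops, and the arcs
\[t_N\to p\to q\to t_1,\qquad p\to p'\to p,\qquad q\to q'\to q.\]
The sign pattern with this digraph and with all nonzero entries equal to $+$ is denoted by $P(\Gamma)$. We write $T$ for the set of terminals, in the given order, and $U$ for the set of all other vertices, including the four new ones.
\end{definition}

\begin{proposition}
\label{prop:network}
Let $\Gamma$ be a network and $n$ the order of $P(\Gamma)$. Then $P(\Gamma)$ is primitive and $c(P(\Gamma))=n-2$.
\end{proposition}
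\begin{proof}
The digraph is strongly connected. If $\Gamma$ has a nonterminal vertex, then the digraph has a loop and $P(\Gamma)$ is primitive. We include the existence of such a vertex in the definition of a network from now on; all networks constructed below have one.

Since $\Gamma$ is acyclic, every cycle through a terminal uses the arc $p\to q$, and a composite cycle containing this arc misses $p'$ and $q'$. Every other composite cycle misses all $N\geq2$ terminals. Hence $c(P(\Gamma))\leq n-2$. For equality, take a path from $t_1$ to $t_N$ through all terminals, close it through $p$ and $q$, and add the loops at the remaining vertices of $\Gamma$.
\end{proof}

Let $A$ be a matrix with the support of $P(\Gamma)$, and write
\[A=\begin{bmatrix} A[T] & B\\ C & D\end{bmatrix},\qquad D=A[U]=D_1\oplus D_2,\]
where $D_1$ is indexed by the nonterminal vertices of $\Gamma$ and $D_2$ by $p,p',q,q'$. After reordering, $D_1$ is triangular with nonzero diagonal. The matrix $D_2$ is block triangular with two nonsingular $2\times2$ diagonal blocks. Therefore $D$ is invertible, and we may form the Schur complement
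\[S(A)=A[T]-BD^{-1}C,\qquad\text{for which}\qquad \rank A=|U|+\rank S(A).\]

\begin{lemma}[Network lemma]
\label{lem:network}
Let $\Gamma$ be a network and $A$ a real matrix with the support of $P(\Gamma)$.
\begin{enumerate}
\item[{\rm (a)}] The matrices $S(A)$ and $BD^{-2}C$ are strictly upper triangular, and $D_2$ contributes to neither of them.
\item[{\rm (b)}] If $A$ is diagonalizable, then $S(A)=O$.
\item[{\rm (c)}] If $A\in\qual(P(\Gamma))$ and $S(A)=O$, then $\Delta A$ is diagonalizable over $\R$ for some diagonal matrix $\Delta$ with positive rational diagonal entries.
\item[{\rm (d)}] The closure in $\qual(P(\Gamma))$ of the set of its diagonalizable members is defined by the equation $S(A)=O$.
\end{enumerate}
\end{lemma}
\begin{proof}
\noindent\textbf{Part (a).} The block $D_2$ can contribute to $BD^{-k}C$ only in position $(t_N,t_1)$, where it contributes a multiple of the $(p,q)$-entry of $D_2^{-k}$. Inverting the block triangular matrix $\lambda I-D_2$ gives
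\[\big((\lambda I-D_2)^{-1}\big)_{pq}=\frac{a_{pq}\,\lambda^2}{(\lambda^2-a_{pp'}a_{p'p})(\lambda^2-a_{qq'}a_{q'q})}.\]
Near $\lambda=0$ we also have $(\lambda I-D_2)^{-1}=-D_2^{-1}-\lambda D_2^{-2}-\cdots$. Hence the $(p,q)$-entries of $D_2^{-1}$ and $D_2^{-2}$ are zero.

Each $D_1^{-k}$ is a polynomial in $D_1$, so its $(u,v)$-entry vanishes unless $u=v$ or $\Gamma$ has a directed path from $u$ to $v$. Consequently, a nonzero $(t_i,t_j)$-entry in $A[T]$, $BD^{-1}C$, or $BD^{-2}C$ yields a directed walk of positive length from $t_i$ to $t_j$ in $\Gamma$. As $\Gamma$ is acyclic and has a path through the terminals in order, this forces $i<j$.

\noindent\textbf{Part (b).} Suppose $S=S(A)\neq O$, and let $W=I+BD^{-2}C$. By (a), $W$ is invertible and $W^{-1}S$ is a nonzero nilpotent matrix. Its kernel and its range therefore share a nonzero vector $\mathbf{x}$. That is, $S\mathbf{x}=\mathbf{0}$ and $W\mathbf{x}=S\mathbf{y}$ for some $\mathbf{y}$. Put
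\[\mathbf{u}=\begin{bmatrix}\mathbf{x}\\ -D^{-1}C\mathbf{x}\end{bmatrix},\qquad
\mathbf{v}=\begin{bmatrix}\mathbf{y}\\ -D^{-1}C\mathbf{y}-D^{-2}C\mathbf{x}\end{bmatrix}.\]
Then $A\mathbf{u}=\mathbf{0}$ and
\[A\mathbf{v}=\begin{bmatrix}S\mathbf{y}-(W-I)\mathbf{x}\\ -D^{-1}C\mathbf{x}\end{bmatrix}=\mathbf{u}\neq\mathbf{0},\]
so $A$ is not diagonalizable.

\noindent\textbf{Part (c).} Write $\delta_u$ for the diagonal entries of $\Delta$. The eigenvalues of $\Delta[U]D$ are the numbers $\delta_ua_{uu}$ at the looped vertices, together with
\[\pm\sqrt{\delta_p\delta_{p'}a_{pp'}a_{p'p}}\qquad\text{and}\qquad\pm\sqrt{\delta_q\delta_{q'}a_{qq'}a_{q'q}}.\]
Choose positive rational $\delta_u$, $u\in U$, that make these $|U|$ nonzero real numbers distinct, and let $\Delta[T]=\epsilon I$. At $\epsilon=0$ they are simple eigenvalues of $\Delta A$. Simple real eigenvalues stay simple and real under small real perturbations, so $\Delta A$ has $|U|$ distinct nonzero real eigenvalues for a small rational $\epsilon>0$. Since $\rank(\Delta A)=\rank A=|U|$, it is diagonalizable over $\R$.

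\noindent\textbf{Part (d).} The equation $S(A)=O$ defines a closed subset of $\qual(P(\Gamma))$, which contains the diagonalizable members by (b). Every matrix in this subset is rank-principal, so it is a limit of diagonalizable members by Proposition~\ref{prop:scaling}(b).
\end{proof}

Although all nonzero entries of $P(\Gamma)$ are positive, cancellation is available in $S(A)$. A \emph{plain link} from $u$ to $v$ is an arc $u\to v$, and its \emph{weight} in $A$ is $a_{uv}$. A \emph{free link} from $u$ to $v$ consists of an arc $u\to v$ and a path $u\to z\to v$, where $z$ is a nonterminal vertex used by no other link. Its \emph{weight} is
\[\alpha-\beta,\qquad\text{where }\alpha=a_{uv}\text{ and }\beta=\frac{a_{uz}a_{zv}}{a_{zz}}.\]
This is the $(u,v)$-entry that remains when $z$ is eliminated by a Schur complement. Every element of a subfield $\F\subseteq\R$ is the weight of a free link with positive entries in $\F$. Moreover,
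\begin{equation}
\label{eq:coordinates}
(a_{uv},a_{uz},a_{zv},a_{zz})\mapsto\big(\alpha-\beta,\ \log(\alpha\beta),\ \log a_{uz},\ \log a_{zz}\big)
\end{equation}
is a homeomorphism from $(0,\infty)^4$ onto $\R^4$.

\begin{example}
Let $\Gamma$ have three terminals, with free links from $t_1$ to $t_2$ and from $t_2$ to $t_3$. Then $P=P(\Gamma)$ has order $9$ and $c(P)=7$. The equation $S(A)=O$ says that both links have weight zero. By Lemma~\ref{lem:network}, $P$ allows diagonalizability, but every diagonalizable member of $\qual(P)$ has rank $6$. So the rank $c(P)$ need not be attained. If one of the two links is replaced by a plain link, then $S(A)$ is never zero and the pattern does not allow diagonalizability.
\end{example}

\section{Universality theorem}
\label{sec:univ}

We prove the main theorem in this section. We first translate a system into conditions on an array that are unaffected by scaling its rows and columns.

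Our arrays $Z=[Z_{rj}]$ are real rectangular matrices with a row $0$ and a column $0$, which together form the \emph{border}. A \emph{dependence condition} is a triple $(R,L,j)$, where $R$ is a set of rows, $L$ is a set of columns, and $j\notin L$ is a column. The array $Z$ satisfies it if $Z[R,\{j\}]$ is a linear combination of the columns of $Z[R,L]$. Given a list of such conditions, we call $Z$ \emph{admissible} if it satisfies all of them and has no zero entry on its border. An array is \emph{normalized} if all its border entries are $1$. An array $Z$ with no zero on its border is admissible if and only if the normalized array $\widehat Z$ is, where
\[\widehat Z_{rj}=\frac{Z_{rj}Z_{00}}{Z_{r0}Z_{0j}}.\]

\begin{proposition}
\label{prop:array}
Given a standard system in $x_1,\ldots,x_m$, one can construct in polynomial time the dimensions of an array, a list of dependence conditions, and a labeling of some cells outside the border that uses each of the labels $1,\ldots,m$, such that the following hold.
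\begin{enumerate}
\item[{\rm (a)}] A normalized array is admissible if and only if the system has a solution $(x_1,\ldots,x_m)$ such that, for each $v$, every cell labeled $v$ contains $x_v$.
\item[{\rm (b)}] If $Z$ is admissible and $(R,L,j)$ is in the list, then the columns of $Z[R,L]$ are linearly independent.
\item[{\rm (c)}] Every column belongs to $L\cup\{j\}$ for some $(R,L,j)$ in the list.
\end{enumerate}
\end{proposition}
\begin{proof}
For a normalized array,
\[\begin{aligned}
(\{r\},\emptyset,j)&\quad\text{means}\quad Z_{rj}=0,\\
(\{0,r\},\{l\},j)&\quad\text{means}\quad Z_{rj}=Z_{rl},\\
(\{r,r'\},\{0\},j)&\quad\text{means}\quad Z_{rj}=Z_{r'j}.
\end{aligned}\]
With $l=0$, the second condition means $Z_{rj}=1$.

Begin with rows $0,1$ and columns $0,1,\ldots,m$. Give the cell $(1,v)$ the label $v$ for $v=1,\ldots,m$, and impose $Z_{11}=1$ and $Z_{12}=0$. For each equation~\eqref{eq:standard}, add three rows and three columns, and label the block in which they meet by
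\[\begin{bmatrix}1&2&a\\2&1&b\\c&d&e\end{bmatrix}.\]
For each of the nine cells $(r,j)$ of this block, say with label $v$, add one more row $\rho$, give the label $v$ to $(\rho,j)$ and $(\rho,v)$, and impose
\[Z_{rj}=Z_{\rho j},\qquad Z_{\rho j}=Z_{\rho v},\qquad Z_{\rho v}=Z_{1v}.\]
The conditions so far say exactly that all cells labeled $v$ have a common value $x_v$, with $x_1=1$ and $x_2=0$. The block of~\eqref{eq:standard} then reads
\[\begin{bmatrix}1&0&x_a\\0&1&x_b\\x_c&x_d&x_e\end{bmatrix}.\]
Finally, impose for each block that its third column is a linear combination of the first two. This is equivalent to~\eqref{eq:standard}, so (a) holds.

For (b), we may assume $Z$ is normalized. Each $Z[R,L]$ then has no columns, or is one column containing a border entry, or has two columns and contains the $2\times2$ identity matrix. Part (c) holds because every variable occurs in an equation~\eqref{eq:standard}.
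\end{proof}

\begin{theorem}[Universality theorem]
\label{thm:univ}
Given a system $\Sigma$, one can construct in polynomial time a primitive nonnegative sign pattern $P$, of some order $n$, with $c(P)=n-2$ and at most three nonzero entries in each row and each column, such that the following are equivalent for every subfield $\F\subseteq\R$.
\begin{enumerate}
\item[{\rm (a)}] The system $\Sigma$ has a solution in $\F$.
\item[{\rm (b)}] Some matrix in $\qual(P)$ with entries in $\F$ is diagonalizable over $\R$.
\item[{\rm (c)}] Some matrix with the support of $P$ and entries in $\F$ is diagonalizable over $\C$.
\end{enumerate}
Moreover, the closure in $\qual(P)$ of the set of its diagonalizable members is homeomorphic to $V(\Sigma)\times\R^M$ for some $M$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:standard} we may assume $\Sigma$ is standard. Take the array and the conditions given by Proposition~\ref{prop:array}.

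\noindent\textbf{Step 1: the network.} The terminals of $\Gamma_0$ are, in order, one vertex for each row, one extra vertex, and one vertex for each condition. There is a nonterminal vertex for each column. We insert
\begin{itemize}
\item a free link from each terminal except the last to the next one;
\item a link from each row $r$ to each column $l$, which is plain if $r=0$ or $l=0$ and free otherwise;
\item for each condition $\kappa=(R,L,j)$, a plain link from $j$ to $\kappa$, a free link from each $l\in L$ to $\kappa$, and a free link from each row $r\notin R$ to $\kappa$.
\end{itemize}
The extra terminal ensures that no two links have the same ends. The digraph is acyclic, since all links go forward when the columns are placed directly after the rows. By Proposition~\ref{prop:array}(c), it is a network.

Let $A$ have the support of $P(\Gamma_0)$. Denote the weights of the links from $r$ to $l$, from $l$ to $\kappa$, and from $r$ to $\kappa$ by $Z_{rl}$, $Y_{l\kappa}$, and $E_{r\kappa}$, respectively, and let $d_l$ be the diagonal entry of $A$ at the column vertex $l$. By Lemma~\ref{lem:network}(a), the vertices $p,p',q,q'$ may be ignored in computing $S(A)$. Eliminating first the middle vertices of the free links and then the column vertices, we find that $S(A)=O$ if and only if all links between consecutive terminals have weight zero and, for every $\kappa=(R,L,j)$ and every row $r$,
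\begin{equation}
\label{eq:transfer}
\sum_{l\in L\cup\{j\}}\frac{Z_{rl}Y_{l\kappa}}{d_l}=
\begin{cases}0&\text{if }r\in R,\\ E_{r\kappa}&\text{if }r\notin R.\end{cases}
\end{equation}

\noindent\textbf{Step 2: solving $S(A)=O$.} Suppose $A$ has entries in $\F$ and $S(A)=O$. Plain links have nonzero weight. Thus the border of $Z=[Z_{rl}]$ has no zero, and $Y_{j\kappa}\neq0$ for each $\kappa=(R,L,j)$. Now~\eqref{eq:transfer} shows that $Z$ is admissible. By Proposition~\ref{prop:array}(a), the labeled cells of $\widehat Z$ give a solution of $\Sigma$ in $\F$.

Conversely, a solution in $\F$ gives a normalized admissible array over $\F$, with the unlabeled cells off the border filled arbitrarily. Let $Z$ be any admissible array over $\F$ with positive border. Choose positive values in $\F$ for all $d_l$ and for the weights $Y_{j\kappa}$ of the plain links. By Proposition~\ref{prop:array}(b), the equations~\eqref{eq:transfer} with $r\in R$ have a unique solution $(Y_{l\kappa})_{l\in L}$, and it lies in $\F$. The remaining equations determine the $E_{r\kappa}$. Since free links can take any weight, we obtain a matrix $A\in\qual(P(\Gamma_0))$ over $\F$ with $S(A)=O$.

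For $\F=\R$, this describes every such matrix. The weights that were solved for depend continuously on the other data, because $Z[R,L]$ has full column rank. The array $Z$ is specified by its positive border, a point of $V(\Sigma)$, and the unlabeled cells of $\widehat Z$ off the border. Using the coordinates~\eqref{eq:coordinates} on the free links and logarithms for all other nonzero entries, we obtain a homeomorphism
\begin{equation}
\label{eq:homeo}
\{A\in\qual(P(\Gamma_0)):S(A)=O\}\cong V(\Sigma)\times\R^{M_0}
\end{equation}
for some $M_0$.

\noindent\textbf{Step 3: reducing the degrees.} Suppose a vertex $v$ of a network has outdegree at least three. Choose arcs $v\to u_1$ and $v\to u_2$, and replace them by
\[v\to z\to z',\qquad z'\to u_1,\qquad z'\to u_2,\]
where $z$ and $z'$ are new nonterminal vertices. The result is again a network. If $A$ has the support of the new pattern, then eliminating $z$ and $z'$ gives a matrix $A'$ with the support of the old pattern. It agrees with $A$ on the old vertices, except that
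\[a'_{vu_i}=\frac{a_{vz}\,a_{zz'}\,a_{z'u_i}}{a_{zz}\,a_{z'z'}}\qquad(i=1,2).\]
Schur complements can be taken in stages, so $S(A)=S(A')$. The map $A\mapsto(A',a_{vz},a_{zz},a_{zz'},a_{z'z'})$ is a homeomorphism from the new qualitative class onto the product of the old one with $(0,\infty)^4$. Both it and its inverse are given by rational functions over $\Q$. Hence all conclusions of Step~2 carry over, with $M_0$ increased by $4$ in~\eqref{eq:homeo}.

This operation lowers the outdegree of $v$ by one, changes no other old degree, and creates only vertices of indegree and outdegree at most two. Its mirror image lowers an indegree. After polynomially many operations we reach a network $\Gamma$ in which all indegrees and outdegrees are at most two. Let $P=P(\Gamma)$. In passing from $\Gamma$ to $P$, each of these degrees grows by at most one, and $p,p',q,q'$ have indegree and outdegree at most two. So $P$ has at most three nonzero entries in each row and column. By Proposition~\ref{prop:network}, it is primitive and $c(P)=n-2$.

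\noindent\textbf{Step 4: conclusion.} Step~2 and Lemma~\ref{lem:network}(c) show that (a) implies (b). Clearly (b) implies (c). Lemma~\ref{lem:network}(b) and Step~2 show that (c) implies (a). The last assertion follows from Lemma~\ref{lem:network}(d) and~\eqref{eq:homeo}.
\end{proof}

Allowing diagonalizability lies between conditions (b) and (c) for $\F=\R$. Thus $P$ allows diagonalizability if and only if $V(\Sigma)\neq\emptyset$.

\section{Applications}
\label{sec:app}

We record what the universality theorem says about the problem of Eschenbach and Johnson and its common variants.

\subsection{Recognition}

\begin{theorem}
\label{thm:complete}
Deciding whether an $n\times n$ sign pattern $P$ allows diagonalizability is $\ER$-complete. This remains true for primitive nonnegative patterns with $c(P)=n-2$ and at most three nonzero entries in each row and column. It also remains true if the diagonalization is required to be real, or if only the support of the real matrix is prescribed.
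\end{theorem}
\begin{proof}
Hardness of every version follows from Theorem~\ref{thm:univ} with $\F=\R$. For membership in $\ER$, ask for a matrix $A$ with the given signs or support, and for matrices $X$ and $Y$ such that $XY=I$ and $XAY$ is diagonal. Complex entries are represented by their real and imaginary parts.
\end{proof}

By Corollary~\ref{cor:cycles}, the answer is always yes when $c(P)\geq n-1$. So the problem passes from trivial to $\ER$-complete as soon as the cycles must miss a second vertex.

Let $A$ be a primitive nonnegative matrix with Perron root $\rho$ and positive Perron vector $\mathbf{w}$. Then $\rho^{-1}\diag(\mathbf{w})^{-1}A\diag(\mathbf{w})$ is stochastic, has the same support as $A$, and is diagonalizable exactly when $A$ is. This gives the next corollary.

\begin{corollary}
Deciding whether a digraph is the transition digraph of a Markov chain with a diagonalizable transition matrix is $\ER$-complete, even for irreducible aperiodic chains.
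\end{corollary}

\subsection{Rational realizations}

Applying Theorem~\ref{thm:univ} to a single equation $f(x)=0$ gives an obstruction that does not depend on any complexity assumption.

\begin{corollary}
\label{cor:fields}
For every $f\in\mathbb{Z}[x]$ there is a primitive nonnegative sign pattern $P$ such that, for every subfield $\F\subseteq\R$, the class $\qual(P)$ contains a diagonalizable matrix with entries in $\F$ if and only if $f$ has a root in $\F$. In particular, taking $f=x^2-2$, there is a sign pattern that allows diagonalizability although none of its rational realizations is diagonalizable.
\end{corollary}

\begin{corollary}
There is an algorithm deciding whether $\qual(P)$ contains a diagonalizable rational matrix if and only if Hilbert's tenth problem over $\Q$ is decidable.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:univ} with $\F=\Q$. For the other, Proposition~\ref{prop:scaling} shows that it suffices to look for a rational rank-principal $A\in\qual(P)$. For each index set $J$ with complement $K$, this asks for a rational solution of
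\[A[J]X=I,\qquad A[K]=A[K,J]\,X\,A[J,K]\]
with the prescribed signs. A rational number is positive exactly when it is invertible and is a sum of four rational squares, so the sign conditions can also be written as equations over $\Q$.
\end{proof}

\section{Two nonzero entries in each row}
\label{sec:two}

The patterns in Theorem~\ref{thm:univ} have at most three nonzero entries in each row. With at most two, there is a combinatorial characterization, and rational matrices suffice.

Let $P=[p_{ij}]$ be an $n\times n$ sign pattern with at most two nonzero entries in each row. Define a multigraph $H$ on the column indices $1,\ldots,n$ as follows. A row $i$ with nonzero entries in columns $j$ and $k$ gives an edge $e_i$ joining $j$ and $k$. A row $i$ whose only nonzero entry is in column $j$ gives a half-edge $e_i$ at $j$. We identify a component of $H$ with its vertex set $K$. It is \emph{balanced} if it has no half-edge and there are signs $\sigma_j$, $j\in K$, with $p_{ij}\sigma_j=-p_{ik}\sigma_k$ for each of its edges $e_i=jk$. An isolated vertex without half-edges is balanced.

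\begin{theorem}
\label{thm:two}
Let $P$ have at most two nonzero entries in each row. Then $P$ allows diagonalizability if and only if there is a set $J\subseteq\{1,\ldots,n\}$ such that every component $K$ of $H$ satisfies one of the following.
\begin{enumerate}
\item[{\rm (a)}] We have $K\subseteq J$, and the edges and half-edges $e_i$ in $K$ with $i\in J$ can be matched bijectively to the vertices of $K$, each to an incident vertex.
\item[{\rm (b)}] The component $K$ is balanced, $|K\setminus J|=1$, and the edges $e_i$ in $K$ with $i\in J$ form a spanning tree of $K$.
\end{enumerate}
In this case, $\qual(P)$ contains a diagonalizable rational matrix.
\end{theorem}
\begin{proof}
For $A\in\qual(P)$, let $A_K$ be the submatrix with columns $K$ and with the rows $i$ for which $e_i$ lies in $K$. Up to permutations of rows and of columns, $A$ is the direct sum of the possibly rectangular blocks $A_K$, together with zero rows. By connectivity, a vector in the kernel of $A_K$ that vanishes at one vertex is zero. Hence $\rank A_K\geq|K|-1$. If equality holds, then the kernel contains a vector with no zero entry. In that case $K$ is balanced, and scaling rows and columns turns $A_K$ into an oriented incidence matrix of $K$.

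Suppose $A$ is diagonalizable. By Proposition~\ref{prop:scaling}(a), $A[J]$ is nonsingular for some $J$ with $|J|=\rank A$. Then $A[J]$ meets each $A_K$ in a nonsingular square submatrix of order $\rank A_K$. If this order is $|K|$, a nonzero term of its determinant gives the matching in (a). If it is $|K|-1$, then (b) holds, since $|K|-1$ independent rows of an oriented incidence matrix form a spanning tree.

Conversely, suppose $J$ is given. On a component of type (a), choose the entries of the matching to be $\pm1$ and the other nonzero entries to be small rationals, with the prescribed signs. On a component of type (b), choose all nonzero entries to be $\pm1$, so that $A_K\diag(\sigma_j)$ is an oriented incidence matrix. In both cases $A[J]$ meets $A_K$ in a nonsingular square submatrix of order $\rank A_K$. These submatrices use all $|J|$ columns of $A[J]$, and hence all its rows. Thus $A$ is rank-principal, and Proposition~\ref{prop:scaling}(b) completes the proof.
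\end{proof}

By transposition, the corresponding statement holds for patterns with at most two nonzero entries in each column. Consequently, Theorem~\ref{thm:univ} fails for the system $x^2=2$ if the bound three is lowered, either for the rows or for the columns.

\section{Concluding remarks}

The argument rests on the double zero at $\lambda=0$ created by the two cycles of length two on the return path. That path makes the pattern irreducible and produces a composite cycle on $n-2$ vertices, yet it is invisible to the two matrices $S(A)$ and $I+BD^{-2}C$ that decide whether zero is a semisimple eigenvalue. This is why long cycles, which settle the problem when $c(P)\geq n-1$, give no control one step further. Unless $\NP=\ER$, combinatorial characterizations with efficiently checkable certificates can exist only for restricted families, such as the combinatorially symmetric patterns of \cite{SG03} and the patterns of Theorem~\ref{thm:two}. It would be interesting to know whether patterns of bounded treewidth form another such family.

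\end{document}
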